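\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Consequences of Minimal Length for Free Fall: Equivalence Principle and Non-Integrability of the Modified Geodesic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized uncertainty principle (GUP) suggests replacing the proper time $d\tau$ by $\sqrt{1+\beta a^2}\,d\tau$, where $a$ is the four-acceleration and $\ell=\sqrt{|\beta|}$ is a minimal length. The resulting fourth-order geodesic equation has been solved in spacetimes of constant curvature, and it has been argued that it respects the equivalence principle. We study the untruncated equation in spacetimes of varying curvature. For $\beta>0$, we prove that a solution with timelike momentum stays within a distance of order $\ell$ of an ordinary geodesic over a fixed time, and we determine the drift of its centre with a uniform error of order $\ell^2$. The drift is of order $\sqrt\beta$ rather than $\beta$, and it vanishes for all initial data if and only if the curvature is constant. For $\beta<0$, a sharp bound on the tidal field forces every complete solution to be an ordinary geodesic. Finally, for every $\beta\neq0$, the equation has no complete set of commuting rational constants of motion in any Kerr--Newman spacetime, or in any asymptotically flat static spherical black hole with $-g_{tt}=1/g_{rr}$ rational in the area radius.
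\end{abstract}

\noindent{\small\textbf{Abbreviations:} GR, general relativity; GUP, generalized uncertainty principle; MPD, Mathisson--Papapetrou--Dixon.}

\section{Introduction}

Many approaches to quantum gravity predict a smallest measurable length, which the GUP encodes in the uncertainty relation \cite{KMM}. One way to carry this length into GR is to let the line element depend on the acceleration of the test particle, as in the maximal-acceleration geometries of Caianiello and Brandt \cite{Caianiello,Brandt}. Tawfik, Diab, Shenawy and Abou El Dahab \cite{TDSD} took this route. They obtained a modified metric tensor and a geodesic equation containing jerk and snap, and concluded that the equivalence principle survives. The equation was not solved there, and a follow-up paper stressed the difficulty of solving it \cite{TFTM}.

The closest earlier results are due to Nesterenko, Feoli and Scarpetta and to Toller. The former integrated acceleration-dependent actions in flat spacetime and in constant curvature \cite{NFS1,NFS2}. Toller \cite{Toller1,Toller2} gave the equations of the maximal-acceleration model in an arbitrary gravitational field. He noted that GR geodesics solve them, and found exponential or periodic solutions in constant curvature. Acceleration-dependent actions are also known to be related to the MPD equations \cite{Matsyuk}, and their oscillation about a centre of energy in flat spacetime was recently revisited \cite{TLS}. Other works use an effective metric with a prescribed acceleration field \cite{Feoli} or a deformed phase-space metric \cite{Singh}, which are different dynamical problems. We know of no theorem describing the non-geodesic solutions when the curvature varies.

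The present work answers two questions in that setting. The first is how far free fall departs from GR. Theorem~\ref{thm:ep} gives the leading departure with an error bound in any spacetime, and Corollary~\ref{cor:ep} shows that it is absent only in constant curvature. The second is whether the integrability found in constant curvature persists near a black hole, as it does for GR geodesics \cite{Carter}. Theorem~\ref{thm:ni} shows that rational integrability is lost, however small $\beta$ is. Sections~\ref{sec:gup} and \ref{sec:ge} set up the model and are largely known material. The new results are in Sections~\ref{sec:ep} and \ref{sec:ni}.

\section{Generalized uncertainty principle and modified line element}
\label{sec:gup}

The relation $\Delta x\,\Delta p\ge(\hbar/2)[1+\beta_0(\ell_p\Delta p/\hbar)^2]$ implies $\Delta x\ge\ell_p\sqrt{\beta_0}$, where $\ell_p$ is the Planck length. Motivated by this, ref.~\cite{TDSD} assigns to a particle the metric $\tilde g_{\mu\nu}=(1+\beta\ddot x^\lambda\ddot x_\lambda)g_{\mu\nu}$. We take this as the definition of the model, with $\ddot x$ read as the covariant acceleration and $|\beta|=\ell^2$ a squared length.

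Let $g$ be a smooth four-dimensional metric of signature $(-,+,+,+)$, and set $c=1$. Along a future-directed timelike curve with proper time $\tau$, write $u$ for the four-velocity, $\nabla=\nabla_u$, and $a=\nabla u$. The modified proper time is
\begin{equation}
d\tilde\tau=\sqrt{1+\beta a^2}\;d\tau .
\label{eq:line}
\end{equation}
A \emph{modified geodesic} is a curve with $1+\beta a^2>0$ on which $\int d\tilde\tau$ is stationary under compactly supported variations. We allow both signs:
\begin{itemize}
\item $\beta>0$ is the metric of ref.~\cite{TDSD} read literally in this signature;
\item $\beta<0$ is Caianiello's model, in which $|a|<1/\ell$.
\end{itemize}

Our curvature convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Bivectors act by $(X\wedge Y)Z=X(Y\cdot Z)-Y(X\cdot Z)$, and $R(X\wedge Y)=R(X,Y)$. For $X\perp u$,
\[
DX=\nabla X-(a\cdot X)u,\qquad KX=R(X,u)u
\]
denote the Fermi--Walker derivative and the symmetric tidal operator. A dot over a scalar or over coordinate components means $d/d\tau$.

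\section{Spacetime geometry: geodesic equation}
\label{sec:ge}

It is convenient to use the variables
\begin{equation}
w=\frac{a}{\sqrt{1+\beta a^2}},\qquad v=Dw,\qquad E=\sqrt{1-\beta w^2},
\end{equation}
so that $a=w/E$ and $d\tilde\tau=d\tau/E$. For $\beta<0$, the following equation is a covariant form of Toller's moving-frame equations \cite{Toller2}. A Euclidean analogue appears in ref.~\cite{Duits}. We derive it to fix the signs.

\begin{proposition}
A curve is a modified geodesic if and only if
\begin{equation}
D^2w+\left(\beta^{-1}+K\right)w=0 .
\label{eq:geo}
\end{equation}
\end{proposition}

\begin{proof}
It suffices to take a variation field $X\perp u$. Then $\delta(d\tau)=(a\cdot X)d\tau$ and $[X,u]=-(a\cdot X)u$. Hence
\[
\nabla_Xu=DX,\qquad \nabla_Xa=\nabla DX+KX-(a\cdot X)a .
\]
For a function $\Phi(a^2)$, put $\Pi=2\Phi'a$. Two integrations by parts give
\[
\delta\!\int\!\Phi\,d\tau=\int X\cdot\left[D^2\Pi+K\Pi+(\Phi-2a^2\Phi')a\right]d\tau .
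\]
For $\Phi=\sqrt{1+\beta a^2}$, we have $\Pi=\beta w$ and $(\Phi-2a^2\Phi')a=w$.
\end{proof}

Equation (\ref{eq:geo}) is a smooth first-order system for $(x,u,w,v)$ wherever $E>0$. The solutions with $w=0$ are the GR geodesics. For the others,
\begin{itemize}
\item in flat space or constant curvature, $K$ is a constant, and $w$ is elementary in a Fermi--Walker frame;
\item in a general curved space, $K$ depends on $x$ and $u$, and the system is nonlinear.
\end{itemize}

Define the momentum and the dipole tensor by
\begin{equation}
p=Eu+\beta v,\qquad S=\beta\,w\wedge u .
\end{equation}
Since $\dot E=-\beta\,a\cdot v$, Eq.~(\ref{eq:geo}) gives the MPD equations \cite{Mathisson,Papapetrou}
\begin{equation}
\nabla p=F:=-\beta Kw=-R(S)u,\qquad \nabla S=p\wedge u .
\label{eq:mpd}
\end{equation}
The squared mass $\mu^2=-p^2$ satisfies
\begin{equation}
1-\mu^2=\beta w^2+\beta^2v^2,\qquad \frac{d}{d\tau}(1-\mu^2)=-2\beta^2\,v\cdot Kw .
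\label{eq:mass}
\end{equation}

We shall also need the Hamiltonian form. Let $\mathcal U$ be the seven-dimensional manifold of pairs $(x,u)$ with $u^2=-1$. Write a covector on $\mathcal U$ as $p\cdot dx+\pi\cdot\nabla u$ with $\pi\perp u$, and set
\begin{equation}
H=-\tfrac12\left[(p\cdot u)^2+\beta^{-1}\pi^2\right].
\label{eq:H}
\end{equation}
On $T^*\mathcal U$, define $E$, $v$ and $w$ by $p=Eu+\beta v$, $v\perp u$, and $\pi=-\beta w$. Varying $\int(p\cdot dx/ds+\pi\cdot\nabla_su-H)\,ds$ with respect to $p$, $\pi$, $u$ and $x$ gives, in turn,
\begin{equation}
\frac{dx}{ds}=Eu,\qquad \nabla_su=w,\qquad (\nabla_sw)_\perp=Ev,\qquad \nabla_sp=-\beta EKw .
\label{eq:ham}
\end{equation}
The part of the last equation orthogonal to $u$ is
\begin{equation}
(\nabla_sv)_\perp=-E(\beta^{-1}+K)w .
\label{eq:hamv}
\end{equation}
Thus the orbits with $H=-1/2$ and $E>0$ are the modified geodesics, with $s=\tilde\tau$.

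\section{Spacetime geometry: equivalence principle}
\label{sec:ep}

The mass of the particle does not enter Eq.~(\ref{eq:geo}), but the initial acceleration and jerk do. We therefore test the equivalence principle in the following form: two particles released with the same centre and momentum should fall together.

\subsection{Positive $\beta$}

Let $\beta=\ell^2$ and let $p$ be timelike. By Eq.~(\ref{eq:mass}), this means $\beta w^2+\beta^2v^2<1$, and then $0<\mu\le E\le1$. Following Tulczyjew \cite{Tulczyjew}, define the displacement to the centre and the spin by
\begin{equation}
z=-\frac{Sp}{\mu^2},\qquad \Sigma=S-z\wedge p,
\end{equation}
so that $z\cdot p=0$ and $\Sigma p=0$. From $\Sigma\wedge p=\beta^2\,w\wedge u\wedge v$, we obtain
\begin{equation}
|\Sigma|=\frac{\beta^2|w\wedge v|}{\mu}\le\frac{\ell\,(1-\mu^2)}{2\mu}.
\label{eq:spin}
\end{equation}
Shifts of the centre are familiar for spinning bodies at dipole order \cite{Costa}. Here the world line oscillates at a frequency of order $1/\ell$, possibly with relativistic speed, and we need an error bound that is uniform as $\ell\to0$.

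Fix a timelike geodesic $\gamma:[0,T]\to\mathcal M$ and Fermi normal coordinates $(x^0,\mathbf x)$ along it. Let $e_0=\partial_0$, and let $R_t$ be the curvature components at $\gamma(t)$. The \emph{centre} is $y=x+z$, added componentwise, and we put $t=y^0$. Bars around vectors denote the Euclidean norm of the components.

\begin{theorem}
\label{thm:ep}
For every $\mu_*\in(0,1)$ there are $\ell_0,C>0$, depending only on $g$, $\gamma$ and $\mu_*$, with the following property. Let $\beta=\ell^2\le\ell_0^2$. Let a modified geodesic start at $\gamma(0)$ with $p=\mu_0e_0$, where $\mu_*\le\mu_0\le1$. Denote its initial spin by $\Sigma_0$, and put $\epsilon^2=1-\mu_0^2$. Then $t$ increases along the curve, the curve exists until $t=T$, and for $0\le t\le T$,
\begin{equation}
|z|+|\mathbf x|\le C\ell\epsilon,\qquad |\mathbf y(t)-\xi(t)|\le C\ell^2\epsilon^2 .
\label{eq:bound}
\end{equation}
Here $\xi$ is the spatial vector solving
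\begin{equation}
\frac{d^2\xi}{dt^2}+R_t(\xi,e_0)e_0=-\frac1{\mu_0}R_t(\Sigma_0)e_0,\qquad \xi(0)=\mathbf z(0),\quad \frac{d\xi}{dt}(0)=0 .
\label{eq:drift}
\end{equation}
\end{theorem}

\begin{proof}
Put $\delta=\ell\epsilon$. All implied constants depend only on $g$, $\gamma$ and $\mu_*$.

\emph{Step 1: exact identities.} Differentiate $z$ using Eq.~(\ref{eq:mpd}), $d\mu^2/d\tau=-2p\cdot F$ and $(p\wedge u)p=\mu^2u-Ep$. With $b=[2(p\cdot F)z-SF]/\mu^2$, this gives
\begin{equation}
u+\nabla z=\frac{E}{\mu^2}\,p+b,\qquad \nabla\Sigma=-b\wedge p-z\wedge F .
\label{eq:exact}
\end{equation}

\emph{Step 2: first-order bounds.} Choose $\eta>0$ so small that the coordinates cover the region $|\mathbf x|\le\eta$, $-\eta\le x^0\le T+\eta$, and that in this region $|p-\mu_0e_0|\le\eta$ implies $\mu\ge\mu_*/2$. Consider the maximal interval on which the solution exists, these three bounds hold strictly, $t<T$, and $\tau<2T+1$.

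On this interval $-u\cdot p/\mu=E/\mu\le2/\mu_*$. Hence $u$ and $K$ are bounded, and the $g$-length on $u^\perp$ is comparable to the component norm. By Eq.~(\ref{eq:mass}),
\[
\left|\frac{d}{d\tau}(1-\mu^2)\right|\le\ell\,\|K\|\,(1-\mu^2),
\]
so $1-\mu^2=O(\epsilon^2)$ and $\beta w=O(\delta)$. Consequently
\[
S,\ F,\ z,\ \Sigma=O(\delta),\qquad b,\ \nabla\Sigma=O(\delta^2).
\]
The Christoffel symbols are $O(|\mathbf x|)$, so
\begin{equation}
\dot y=\frac{E}{\mu^2}\,p+O(\delta^2+\delta|\mathbf x|),\qquad \dot p=F-\Gamma(u,p)=O(\delta+|\mathbf x|).
\label{eq:first}
\end{equation}
Since $\mathbf x=\mathbf y-\mathbf z$, Gronwall's inequality applies to $|\mathbf y|+|p-\mu_0e_0|$, whose initial value is $O(\delta)$. It yields
\begin{equation}
\mathbf x,\ \mathbf y,\ p-\mu_0e_0=O(\delta),\qquad \dot t=E/\mu+O(\delta)\ge\tfrac12
\label{eq:apriori}
\end{equation}
for small $\ell_0$. Also $t(0)=0$ and $x^0=t+O(\delta)$. None of the three bounds can therefore be reached. For fixed $\ell$, the state $(x,u,w,v)$ remains in a compact set on which $E\ge\mu_*/2$, so the solution does not break down. As $\dot t\ge1/2$, the interval ends with $t=T$. This proves the first estimate in Eq.~(\ref{eq:bound}).

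\emph{Step 3: the drift.} Equations (\ref{eq:exact})--(\ref{eq:apriori}) give
\begin{equation}
\frac{d\mathbf y}{dt}=\frac{\mathbf p}{\mu_0}+O(\delta^2),\qquad \Sigma=\Sigma_0+O(\delta^2).
\label{eq:vel}
\end{equation}
The Christoffel symbols vanish along $\gamma$, so $\partial_i\Gamma^\alpha_{0\nu}=R^\alpha{}_{\nu i0}$ there. Hence
\[
\Gamma(u,p)=\mu_0R_t(\mathbf x,e_0)u+O(\delta^2).
\]
Substituting $S=\Sigma+z\wedge p$ in $F$ gives
\[
F=-R_t(\Sigma_0)u-\mu_0R_t(\mathbf z,e_0)u+O(\delta^2).
\]
The rapidly varying vectors $\mathbf x$ and $\mathbf z$ now combine into $\mathbf y$:
\[
\dot p=-Au+O(\delta^2),\qquad A=R_t(\Sigma_0)+\mu_0R_t(\mathbf y,e_0).
\]
Both $A$ and $\dot A$ are $O(\delta)$, because $\dot t=O(1)$ and $\dot{\mathbf y}=O(\delta)$. Put $P=p-Az=p+O(\delta^2)$. Then
\[
\dot P=-A(u+\dot z)+O(\delta^2)=-A\dot y+O(\delta^2)=-\dot t\,Ae_0+O(\delta^2).
\]
Together with Eq.~(\ref{eq:vel}), this says
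\[
\frac{d\mathbf y}{dt}=\frac{\mathbf P}{\mu_0}+O(\delta^2),\qquad
\frac{d\mathbf P}{dt}=-R_t(\Sigma_0)e_0-\mu_0R_t(\mathbf y,e_0)e_0+O(\delta^2),
\]
with $\mathbf y(0)=\mathbf z(0)$ and $\mathbf P(0)=O(\delta^2)$. Up to errors $O(\delta^2)$, this is Eq.~(\ref{eq:drift}) in first-order form. A second use of Gronwall's inequality finishes the proof.
\end{proof}

The left-hand side of Eq.~(\ref{eq:drift}) is the geodesic deviation operator of GR. The right-hand side is Mathisson's spin--curvature force. It depends on the internal oscillation, and by Eq.~(\ref{eq:spin}) it is $O(\ell\epsilon^2)$. This order is attained.

\begin{corollary}
\label{cor:ep}
If the curvature is constant, the right-hand side of Eq.~(\ref{eq:drift}) vanishes for all data. Suppose instead that the sectional curvature at some point depends on the plane. Then there is a geodesic $\gamma$ from that point such that, for each $\mu_0\in(0,1)$ and all small $\ell$, two modified geodesics with the same initial position, centre and momentum satisfy
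\begin{equation}
\mathbf y_-(t)-\mathbf y_+(t)=\sqrt\beta\;\frac{\epsilon^2}{\mu_0^2}\,\zeta(t)+O(\beta\epsilon^2).
\label{eq:sep}
\end{equation}
The function $\zeta$ is independent of $\beta$ and is nonzero for small $t>0$.
\end{corollary}

\begin{proof}
In constant curvature, $R_t(\Sigma_0)e_0$ is proportional to $\Sigma_0e_0=0$.

For the converse we use a Cartan-type criterion for constant curvature (cf.\ ref.~\cite{GN}). Suppose that, at the point, $R(X,Y)U=0$ for all timelike $U$ and all $X,Y\perp U$. If $X,Y$ span a spacelike plane, then $R(X,Y)$ annihilates the orthogonal plane, and so is a multiple of $X\wedge Y$. Every element of $\Lambda^2(U^\perp)$ is of this form, so $R$ is a scalar on $\Lambda^2(U^\perp)$. Any two of these subspaces intersect nontrivially, and together they span all bivectors. Thus $R$ is a scalar, contrary to the hypothesis.

We can therefore choose orthonormal $e_0,e_1,e_2$, with $e_0$ future timelike, such that $R(e_1,e_2)e_0\ne0$. Let $\gamma$ be tangent to $e_0$. With $E^2=1-\epsilon^2/2$, take the initial data
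\[
u=\frac1{\mu_0}\Big(Ee_0\pm\frac{\epsilon}{\sqrt2}e_2\Big),\qquad w=\frac{\epsilon}{\sqrt2\,\ell}\,e_1,\qquad \beta v=\mu_0e_0-Eu .
\]
They satisfy $u^2=-1$, $w,v\perp u$ and $E^2=1-\beta w^2$. Both choices give $p=\mu_0e_0$ and $z=\beta Ew/\mu_0^2$, while
\[
\Sigma_0=\pm\frac{\ell\epsilon^2}{2\mu_0}\,e_1\wedge e_2 .
\]
Theorem~\ref{thm:ep} gives Eq.~(\ref{eq:sep}), where $\zeta$ solves $d^2\zeta/dt^2+R_t(\zeta,e_0)e_0=R_t(e_1,e_2)e_0$ with zero initial data. In particular, $\zeta=\frac12t^2R_0(e_1,e_2)e_0+O(t^3)$.
\end{proof}

By Schur's lemma, the two cases of the corollary exhaust all connected spacetimes.

\subsection{Negative $\beta$}

For $\beta=-\ell^2$ the oscillations become runaways. The behaviour known in constant curvature \cite{NFS2,Toller2} extends to a rigidity statement in any spacetime.

\begin{proposition}
\label{prop:rigid}
Let $\beta=-\ell^2$. Suppose that along a modified geodesic the eigenvalues of $K$ are at most $\ell^{-2}-k^2$, for a constant $k>0$. If $\tilde\tau$ takes all real values, the curve is a GR geodesic. The statement fails for $k=0$.
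\end{proposition}

\begin{proof}
By Eq.~(\ref{eq:geo}), the function $W=w^2$ satisfies
\[
\ddot W=2v^2+2w\cdot(\ell^{-2}-K)w\ge2k^2W .
\]
Suppose $W(0)>0$. In a time direction in which $W$ is initially non-decreasing, $W\ge W(0)\cosh(\sqrt2\,k\tau)$. Since $E\ge\ell\sqrt W$, the integral $\int d\tau/E$ converges in that direction, a contradiction. Hence $w\equiv0$.

In anti-de Sitter space of radius $\ell$, we have $K=\ell^{-2}$. There, every inextendible curve with $Da=0$ and $0<|a|<1/\ell$ is a complete non-geodesic solution.
\end{proof}

\section{Spacetime geometry: integrability}
\label{sec:ni}

Consider a metric whose components in coordinates $(t,r,\chi_1,\chi_2)$ are rational functions of $(r,\chi_1,\chi_2)$. Assume that it is regular and nondegenerate at generic points of the surface $N=\{\chi_1=\chi_2=0\}$. Assume also that $N$ is totally geodesic, with induced metric
\begin{equation}
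-f\,dt^2+\frac{dr^2}{f},\qquad f=f_0-hr^2+\rho(r),
\label{eq:f}
\end{equation}
where $f_0$ and $h$ are constants, and $\rho\not\equiv0$ is rational and vanishes at infinity.

For the examples below, take $\chi_1+i\chi_2=\tan(\theta/2)\exp(i\varphi)$. The surface $N$ is then fixed by the axial rotations, and is therefore totally geodesic.
\begin{itemize}
\item For Kerr--Newman--(anti-)de Sitter spacetime with mass $M\neq0$, charge $q$ and rotation parameter $\alpha$, where $\Lambda\alpha^2\neq-3$,
\[
f=1-\frac{\Lambda r^2}{3}-\frac{2Mr-q^2}{r^2+\alpha^2},\qquad h=\frac\Lambda3 .
\]
\item For a static spherical metric $-f\,dt^2+dr^2/f+r^2d\Omega^2$ with $f$ rational, nonconstant and finite at infinity, $h=0$. This includes Hayward's regular black hole \cite{Hayward}.
\end{itemize}

Let $\mathcal E$ be minus the canonical momentum conjugate to $t$. We call the flow of Eq.~(\ref{eq:H}) \emph{rationally integrable} if there are seven functionally independent, Poisson-commuting rational functions on $T^*\mathcal U$ that do not depend on $t$ and include $H$ and $\mathcal E$. GR geodesics in Kerr--Newman spacetime are integrable in the corresponding sense, with four such functions \cite{Carter}.

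\begin{theorem}
\label{thm:ni}
Let $\beta\ne0$. Suppose that $h=0$, or that $\nu=\sqrt{1-1/(\beta h)}$ is not a rational number. Then the modified geodesic flow is not rationally integrable. Moreover, its restriction to motion within $N$ has no $t$-independent rational constant of motion that is functionally independent of $H$ and $\mathcal E$.
\end{theorem}

For $\Lambda=0$ there is thus no exceptional value of $\beta$. For $\Lambda\ne0$ the exceptions are at most countable, and there are none with $0<\beta\Lambda<3$.

We use the Morales--Ramis theorem \cite{MR,Casale} in the following form. Suppose that a rational Hamiltonian system on a smooth complex symplectic variety of dimension $2n$ has $n$ independent commuting rational first integrals. Let $\mathcal C$ be an invariant algebraic curve on which the Hamiltonian vector field is regular and nonzero. Then the differential Galois group of the variational equation, over the function field of $\mathcal C$, has abelian identity component. The integrals need not be regular or independent on $\mathcal C$. See ref.~\cite{MPS} for an application to ordinary geodesics.

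The main work is the next lemma, in which primes denote $d/dr$. Passing to the product of two solutions is standard \cite{Kovacic,vdPS}. To treat all $f$ at once, we follow the degree of its Laurent coefficients in the parameter $\sigma$.

\begin{lemma}
\label{lem}
Put $\lambda=1/\beta$. Under the hypotheses of Theorem~\ref{thm:ni}, for all but finitely many $\sigma\in\mathbb C$, the Galois group $G$ over $\mathbb C(r)$ of
\begin{equation}
(\sigma-f)\phi''-\tfrac12f'\phi'+\left(\lambda+\tfrac12f''\right)\phi=0
\label{eq:nve}
\end{equation}
has non-abelian identity component $G^0$.
\end{lemma}

\begin{proof}
Exclude $\sigma=f_0$ and the finitely many critical values of $f$. Suppose that $G^0$ is abelian. Let $B$ be the monic denominator of $\rho$, of degree $d\ge1$.

\emph{Step 1: a torus.} At $r=\infty$, Eq.~(\ref{eq:nve}) has formal solutions $\phi_\pm=\vartheta^{\pm1}s_\pm$, where $s_\pm$ are power series in $1/r$ with constant term $1$.
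\begin{itemize}
\item For $h\ne0$, infinity is a regular singular point, and $\vartheta=r^\nu$. There are no logarithms, because $2\nu\notin\mathbb Z$.
\item For $h=0$, it is an irregular point of rank one, and $\vartheta=r^\omega\exp(\kappa r)$ with $\kappa^2=-\lambda/(\sigma-f_0)\ne0$. The two powers of $r$ are opposite because $f'/(\sigma-f)=O(r^{-2})$.
\end{itemize}
In both cases, no nonzero power of $\vartheta$ lies in $\mathbb C((1/r))$. The Galois group over that field is therefore the full diagonal torus $\mathbb T\subset SL_2$ in the basis $\phi_\pm$. This group embeds in $G$ by restriction, so $\mathbb T\subset G^0$.

\emph{Step 2: a rational function.} The Wronskian is proportional to $(\sigma-f)^{-1/2}$. Hence $\det=\pm1$ on $G$, and $G^0\subset SL_2$. The torus $\mathbb T$ is its own centralizer in $SL_2$, so $G^0=\mathbb T$. Thus $G$ preserves or exchanges the two lines $\mathbb C\phi_\pm$, and it sends
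\[
Q=\phi_+\phi_-=\sum_{m\ge0}q_mr^{-m},\qquad q_0=1,
\]
to $\pm Q$. It follows that $Q^2\in\mathbb C(r)$.

\emph{Step 3: its poles.} By uniqueness of Picard--Vessiot extensions, $Q^2$ is also the square of a product of two analytic solutions. The zeros of $\sigma-f$ are simple and have exponents $0$ and $1/2$, so the solutions are bounded there. A pole $r_1$ of $f$ of order $k$ is a regular singular point with exponents $-k/2$ and $k+1$. Near it, every solution is $O(|r-r_1|^{-k/2})$. There are no other finite singular points. Therefore
\begin{equation}
B^2Q^2\ \text{is a polynomial in } r .
\label{eq:poly}
\end{equation}

\emph{Step 4: dependence on $\sigma$.} A product of two solutions of Eq.~(\ref{eq:nve}) satisfies
\[
(\sigma-f)Q'''-\tfrac32f'Q''+\left(4\lambda+\tfrac32f''\right)Q'+f'''Q=0 .
\]
Write $\rho=\rho_jr^{-j}+\dots$ with $j\ge1$ and $\rho_j\ne0$, and put $J=j+2$. For $m\ge1$, the coefficient of $r^{-m-1}$ gives
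\begin{equation}
mI_mq_m=-(\sigma-f_0)\,m(m-1)(m-2)\,q_{m-2}+\sum_{0\le i\le m-J}c_{mi}\,q_i ,
\label{eq:rec}
\end{equation}
where $I_m=h(m^2-4)+4\lambda$ and the $c_{mi}$ are independent of $\sigma$. No $I_m$ vanishes, since it equals $4\lambda$ for $h=0$ and $h(m^2-4\nu^2)$ otherwise. Each $q_m$ is thus a polynomial in $\sigma$. Using $c_{J0}=-j(j+1)(j+2)\rho_j$, we find
\[
q_1=\dots=q_{J-1}=0,\qquad q_J=-\frac{j(j+1)\rho_j}{I_J}\ne0 .
\]
We claim that, for $m\ge J$,
\begin{equation}
\deg_\sigma q_m\le\frac{m-J}2,\quad\text{with equality when } m-J \text{ is even}.
\label{eq:deg}
\end{equation}
This holds for $m=J$. For $m>J$, the sum in Eq.~(\ref{eq:rec}) involves only indices $i\le m-3$, so by induction its degree is less than $(m-J)/2$. The first term vanishes for $m=J+1$, and for larger $m$ it has degree $1+\deg_\sigma q_{m-2}$. This proves the claim.

For $m\ge J$, the coefficient of $r^{-m}$ in $Q^2$ is $2q_m+\sum_{0<i<m}q_iq_{m-i}$. The products have degree at most $(m-2J)/2$, so this coefficient also obeys Eq.~(\ref{eq:deg}). The coefficient of $r^{-J}$ in $B^2Q^2$ is a $\sigma$-independent combination of these coefficients with $J\le m\le J+2d$, and the last one occurs with weight $1$. It is therefore a polynomial in $\sigma$ of degree exactly $d$. By Eq.~(\ref{eq:poly}) it must vanish, which happens for at most $d$ values of $\sigma$.
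\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ni}]
Suppose that the flow is rationally integrable, and complexify the phase space. The poles of the seven integrals and the points where they are dependent lie in a proper algebraic subset. This subset contains only finitely many of the hypersurfaces $\mathcal E=e$. For every other $e$, the twelve-dimensional reduced system, obtained by fixing $\mathcal E=e$ and omitting $t$, has six independent commuting rational integrals.

The GR geodesic in $N$ of energy $e\neq0$ is given by
\[
w=v=0,\qquad E=1,\qquad u=\frac ef\,\partial_t+\dot r\,\partial_r,\qquad \dot r^2=e^2-f .
\]
After removing finitely many points, it defines an invariant algebraic curve of the reduced system. Its function field is a finite extension of $\mathbb C(r)$. Since $N$ is totally geodesic, the unit vector $n=(\dot r/f)\partial_t+e\,\partial_r$, which is orthogonal to $u$, is parallel along the geodesic and satisfies $Kn=\frac12f''n$.

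Linearize Eqs.~(\ref{eq:ham}) and (\ref{eq:hamv}) along this curve. The constraint $\mathcal E=e$ can be solved for $E$ there, so the variations $\delta w$ and $\delta v$ are unconstrained. The components $\phi=n\cdot\delta w$ and $\dot\phi=n\cdot\delta v$ form a quotient system of the variational equation:
\[
\ddot\phi+\left(\lambda+\tfrac12f''\right)\phi=0 .
\]
With $r$ as the independent variable, this is Eq.~(\ref{eq:nve}) for $\sigma=e^2$. Its Galois group is a quotient of that of the variational equation, and a finite extension of the base field does not change the identity component. By the Morales--Ramis theorem, $G^0$ is abelian for all but finitely many $e$. This contradicts Lemma~\ref{lem}.

Motion within $N$ is governed by the same Hamiltonian with three degrees of freedom. A $t$-independent constant of motion commutes with both $H$ and $\mathcal E$, so an independent rational one would make this system rationally integrable. The same curve and the same quotient equation rule this out.
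\end{proof}

\section{Conclusions}

The results above make the statement on the equivalence principle in ref.~\cite{TDSD} precise, and show where it fails. Every GR geodesic is a modified geodesic with $d\tilde\tau=d\tau$. This includes the comoving world lines of a Friedmann universe, so the modified line element alone does not accelerate the expansion. For $\beta<0$, under the tidal bound of Proposition~\ref{prop:rigid}, there are no other complete solutions.

For $\beta>0$, the solutions with nonzero jerk and snap oscillate about a centre. If their momentum is timelike, they converge to GR geodesics as $\beta\to0$ at fixed $\mu_0$, even when the oscillation is relativistic. However, the oscillation can carry a spin of order $\sqrt\beta$. In every spacetime of nonconstant curvature, some particles released with the same centre and momentum then separate at this order. An expansion of the world line in integer powers of $\beta$ cannot capture the effect.

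The same additional degrees of freedom destroy integrability. The equation can be solved by quadratures in constant curvature \cite{NFS2}. In every Kerr--Newman spacetime and for every $\beta\ne0$, already the motion along the axis lacks the rational constant that Liouville integrability would require.

Theorem~\ref{thm:ep} concerns a fixed time interval and timelike momentum. Theorem~\ref{thm:ni} concerns rational constants of motion, a class that contains Carter's constant. It does not assert chaos, and it does not decide whether a single Carter-type constant survives in the full system. These two questions, and the case of rational $\nu$ when $\Lambda\neq0$, remain open.

\end{document}
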